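\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mythm}{Theorem}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{mylem}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Hb}{H_{\rm b}}
\newcommand{\Soft}{\mathsf{S}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Polarizing any Source using only a Cyclic Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that polarization does not require independence. For every joint distribution of $N$ bits and side information, a random cyclic shift followed by Ar{\i}kan's transform leaves all but a vanishing fraction of the bits either almost uniform or almost determined, given the side information and the earlier bits. The bound is uniform over all distributions, and the shift can be omitted for stationary processes. We then ask what more is needed for channel coding. Polar codes with polar shaping, and with no interleaver or outer code, achieve the capacity of any channel with finite input memory whose noise mixes at a polylogarithmic rate. Encoding and decoding take $O(N\log N)$ operations. Ergodicity alone is not enough: there is an ergodic erasure channel of capacity close to one on which successive cancellation fails at every positive rate.
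\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{olar} codes rest on one effect. When Ar{\i}kan's transform is applied to $N$ i.i.d.\ bits, almost every output bit is either nearly uniform or nearly determined by its predecessors and the side information~\cite{arikan09,arikan10}. Sutter, Renes, Dupuis and Renner~\cite{srdr12} used the uniform bits to shape the channel input and the determined bits to correct errors, and so achieved the capacity of any discrete memoryless channel (DMC). Honda and Yamamoto~\cite{hy13} did this with a single transform. The template of~\cite{srdr12} is a one-shot construction~\cite{rr11}, which needs no structure in the channel or its input. Its realization by polar codes needs independence at every step.

Later work has weakened this requirement one class of models at a time. Alsan and Telatar~\cite{at16} treated independent bits that are not identically distributed. \c{S}a\c{s}o\u{g}lu and Tal~\cite{st19} treated stationary processes that are $\psi$-mixing with $\psi_0<\infty$, and found a periodic process that does not polarize. Shuval and Tal~\cite{shuval19} obtained the coding theorem, including shaping, for finite-state models. There are separate treatments of hidden Markov sources~\cite{gns19} and of the deletion channel~\cite{tpfv22}. Each of these proofs starts from an assumption that makes neighboring blocks nearly independent.

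Here we prove a polarization theorem with no assumption on the source. Let $X$ be any $N$-bit random vector and $Y$ any side information. Shift $X$ cyclically by a random amount and apply the transform. Then, for all but a vanishing fraction of the outputs, the posterior probability is close to $0$, $\frac12$ or $1$ (Theorem~\ref{thm:main}). In other words, one fixed procedure turns every channel into a succession of erasure channels, with a loss of $o(N)$ bits.

The statement has two features that cannot be removed. Some randomization is needed, since the transform is invertible and we could otherwise prescribe the law of its output. Also, the set of uniform positions must be allowed to depend on the realization, as it does for a channel that erases the whole block with probability $\frac12$.

To see where the theorem comes from, consider the differences $X_j+X_{j+1}$, and sort them into four vectors $D^0,\dots,D^3$ according to $j$ modulo $4$. The first two levels of the transform compute $D^0+D^2$, then $D^2$, then $D^1+D^2$, and last a vector equivalent to $D^3$. If these four stages carry different amounts of entropy, then the entropy martingale has moved, and this cannot happen at most levels. Suppose instead that they carry equal amounts. A shift by one place permutes the $D^r$ cyclically, and this symmetry forces the four vectors to be independent. Moreover, adding $D^2$ to $D^0$ does not increase its entropy. A vector with this property behaves like a uniform element of an affine subspace, and every linear function of such an element is either uniform or fixed. Independence is thus a conclusion of the argument, and not a hypothesis.

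A code needs more than this. The transmitter must know where the erasures are, and the residual errors must not form patterns that defeat the decoder. We show that a very weak loss of memory gives both. If the $\beta$-mixing coefficient of the noise decays like $(\log g)^{-3}$ at distance $g$, then polar codes achieve the capacity (Theorems~\ref{thm:rate} and~\ref{thm:reliable}). This covers noise with a continuous state, such as Gauss--Markov fading, and noise with no Markov description at all. The condition cannot be replaced by ergodicity (Theorem~\ref{thm:counter}).

The paper is organized as follows. Section~\ref{sec:polar} proves the polarization theorem. Section~\ref{sec:scheme} describes the channels and the coding scheme, whose rate, error probability and complexity are found in Sections~\ref{sec:capacity}, \ref{sec:reliable} and~\ref{sec:efficient}. Section~\ref{sec:derand} removes the randomness from the code and, for stationary processes, from the polarization theorem. Section~\ref{sec:compare} compares the hypotheses with earlier ones and gives the counterexample. Section~\ref{sec:discussion} discusses limitations and applications.

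\section{Polarization of an Arbitrary Source}\label{sec:polar}

We first fix notation. Bits are added modulo $2$, logarithms are to base $2$, and $N=2^n$. For a bit string $V$ of even length, indexed from zero, put
\begin{equation}\label{eq:step}
V^0_j=V_{2j}+V_{2j+1},\qquad V^1_j=V_{2j+1}.
\end{equation}
For a binary word $s=s_1\cdots s_k$, the string $V^s$ is obtained by applying step $s_1$, then step $s_2$, and so on. If $V$ has length $N$, the bits $U_s=V^s$ with $|s|=n$, listed in lexicographic order, form $U=VG_N$. This is Ar{\i}kan's transform, including the bit reversal.\footnote{For sources with memory the order matters. We use the standard one, in which adjacent bits are combined first.}

The \emph{bias} of a bit $A$ given $F$ is $b=\E[(-1)^A|F]$. Its conditional entropy is $\E\,\eta(b)$, where
\begin{equation}\label{eq:eta}
\eta(b)=\Hb\Big(\frac{1-b}{2}\Big)=1-\sum_{j\ge1}\gamma_jb^{2j}
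\end{equation}
and $\gamma_j=1/(2j(2j-1)\ln2)$. We use the standard bounds $1-b^2\le\eta(b)\le\sqrt{1-b^2}$. A bit is uniform or determined exactly when $b-b^3=0$, which suggests the following measure.

\begin{mydef}
Let $A$ be a random vector over $\mathbb F_2$, and let $\Lambda_1,\dots,\Lambda_r$ be any list of linear forms. Let $b_i$ be the bias of $\Lambda_i(A)$ given $F$ and $\Lambda_1(A),\dots,\Lambda_{i-1}(A)$. The \emph{softness} of $A$ given $F$ along this list is
\[
\Soft_\Lambda(A|F)=\sum_{i=1}^r\E\big[(b_i-b_i^3)^2\big].
\]
We omit $\Lambda$ when the forms are the outputs of Ar{\i}kan's transform.
\end{mydef}

Adding a function of $F$ to $A$ changes only the signs of the $b_i$, so it preserves the softness. Side information that says little about $A$ nearly preserves it.

\begin{mylem}\label{lem:perturb}
If $F$ is a function of $G$, then for every list $\Lambda$,
\[
\Big|\sqrt{\Soft_\Lambda(A|F)}-\sqrt{\Soft_\Lambda(A|G)}\Big|\le2\sqrt{2I(A;G|F)}.
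\]
\end{mylem}
\begin{IEEEproof}
Write $A_i=\Lambda_i(A)$, and let $b_i,b_i'$ be the biases for $F$ and $G$. Pinsker's inequality and the chain rule give
\[
\sum_i\E(b_i-b_i')^2\le2\sum_iI(A_i;G|F,A_{<i})\le2I(A;G|F).
\]
The function $b-b^3$ is $2$-Lipschitz on $[-1,1]$, so the claim follows from the triangle inequality in $L^2$.
\end{IEEEproof}

The next lemma makes precise the remark about affine subspaces. Pairwise independent triples with sum zero play the same role in the proof of Marton's conjecture by Gowers, Green, Manners and Tao~\cite{ggmt25}, and the chain rule below is a form of their fibring inequality. Their tools were applied to Reed--Muller codes in~\cite{assv24}. We need only an elementary part of them.

\begin{mylem}\label{lem:triple}
Let $A+B+C=0$ and
\[
\Psi=I(A;B|F)+I(B;C|F)+I(C;A|F).
\]
Then for every list $\Lambda$,
\[
\sqrt{\Soft_\Lambda(A|F)}\le2\sqrt\Psi+2\sqrt{2I(A;B|F)}.
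\]
\end{mylem}
\begin{IEEEproof}
Let $A_i,B_i,C_i$ be the values of $\Lambda_i$, and put $G_i=(F,A_{<i},B_{<i})$. Let $\Psi_i$ be the sum of the three pairwise mutual informations of $A_i,B_i,C_i$ given $G_i$. Any two members of a triple determine the third, so
\[
\Psi=2\big[H(A|F)+H(B|F)+H(C|F)\big]-3H(A,B|F),
\]
and likewise for $\Psi_i$. The joint entropies $H(A_i,B_i|G_i)$ add up exactly by the chain rule. The single entropies only increase when the conditioning is reduced to the vector's own past. Hence $\sum_i\Psi_i$ is at most the value of $\Psi$ for the images of $A,B,C$ under $\Lambda$. By data processing,
\begin{equation}\label{eq:fibre}
\sum_i\Psi_i\le\Psi .
\end{equation}

Fix a value of $G_i$, and let $x,y,z$ be the biases of $A_i,B_i,C_i$. The law of $(A_i,B_i)$ is at variational distance $|z-xy|/2$ from the product of its marginals. By Pinsker's inequality, $(z-xy)^2$ is at most twice their mutual information. The same holds for the other two pairs. Now
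\[
x-x^3=(1-x^2)(x-yz)+xy\,(y-xz)+y\,(z-xy),
\]
and $(1-x^2)^2+x^2y^2+y^2\le2$. The Cauchy--Schwarz inequality therefore gives $\E(x-x^3)^2\le4\Psi_i$. By~\eqref{eq:fibre}, these terms sum to at most $4\Psi$.

It remains to remove $B_{<i}$ from the conditioning. The squared changes in the biases have total expectation at most
\[
2\sum_iI(A_i;B_{<i}|F,A_{<i})\le2I(A;B|F),
\]
and we conclude as in Lemma~\ref{lem:perturb}.
\end{IEEEproof}

We can now prove the main result.\footnote{A random offset is also used in~\cite{hrv13}, to equalize the conditional entropies of the bits of a source. Here it supplies a symmetry between the stages of the transform.}

\begin{mythm}\label{thm:main}
Let $(X,Y)$ have any joint distribution, with $X\in\mathbb F_2^N$. Let $1\le K\le n/3$ be an integer, and let $T$ be uniform on $\{0,\dots,4^K-1\}$ and independent of $(X,Y)$. Put $V_j=X_{(j+T)\bmod N}$. Then
\[
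\frac1N\,\Soft(V|Y,T)\le\frac{300}{\sqrt K}.
\]
\end{mythm}
\begin{IEEEproof}
For a word $s$ of length $k$, let $F_s$ consist of $Y$, $T$ and all $V^{s'}$ with $|s'|=k$ and $s'<s$. Then $F_{s0}$ is equivalent to $F_s$, and $F_{s1}$ is equivalent to $(F_s,V^{s0})$. For every level $k$ it follows that
\begin{equation}\label{eq:split}
\Soft(V|Y,T)=\sum_{|s|=k}\Soft(V^s|F_s).
\end{equation}

\emph{Choice of a level.} Put $e_s=2^{k-n}H(V^s|F_s)\in[0,1]$. The chain rule gives $e_s=(e_{s0}+e_{s1})/2$, so these numbers form a martingale along a uniformly random word. Its increments are orthogonal, and its variance is at most $\frac14$. There is thus an even $k\le2K-2$ for which the mean square increment from level $k$ to level $k+2$ is at most $1/(4K)$. Let $w_s$ be the difference between the largest and smallest of the four numbers $e_{st}$, $t\in\{0,1\}^2$. Since $w_s^2\le2\sum_t(e_{st}-e_s)^2$,
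\begin{equation}\label{eq:quiet}
2^{-k}\sum_{|s|=k}w_s\le\sqrt{2/K}.
\end{equation}

\emph{The four differences.} Fix $s$ of length $k$, and put $m=2^{n-k-2}\ge2^K$. With indices taken cyclically, define
\[
D^r_j=V^s_{4j+r}+V^s_{4j+r+1},\quad 0\le r\le3,\ \ 0\le j<m.
\]
By~\eqref{eq:step},
\begin{equation}\label{eq:stages}
\begin{aligned}
V^{s00}&=D^0+D^2,&V^{s01}&=D^2,\\
V^{s10}&=D^1+D^2,&V^{s11}_j&=V^s_{4j+3}.
\end{aligned}
\end{equation}
The four $D^r$ and one further bit determine $V^s$. Leaving the conditioning on $F_s$ implicit, we obtain
\begin{equation}\label{eq:three}
\begin{aligned}
H(D^0+D^2)&=m\,e_{s00},\\
H(D^0,D^2)&=m\,(e_{s00}+e_{s01}),\\
H(D^3|D^0,D^1,D^2)&\ge m\,e_{s11}-1.
\end{aligned}
\end{equation}

\emph{Symmetry.} Increase the value of $T$ by $2^k$. Every $V^{s'}$ with $|s'|=k$ is then shifted cyclically by one place. The rest of the conditioning is merely relabeled, and $(D^0,D^1,D^2,D^3)$ becomes $(D^1,D^2,D^3,\tau D^0)$, where $\tau$ is the cyclic shift. Increasing $T$ by $2^{k+2}$ applies $\tau$ to all four vectors, which changes none of the entropies considered here. Also, $T$ is uniform modulo $2^{k+2}$. After averaging over $T$, the joint entropy of any subfamily of the $D^r$ is therefore invariant under $r\mapsto r+1\bmod4$. In addition, $H(D^1+D^3)=H(D^0+D^2)$.

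Put $u=m\,e_{s11}-1$ and $\xi=m\,w_s+1$. By~\eqref{eq:three} and the symmetry, each $D^r$ has entropy at least $u$ given the other three. Moreover,
\[
H(D^0+D^2)\le u+\xi,\qquad H(D^0,D^2)\le2u+2\xi .
\]
Thus $H(D^2)=H(D^0,D^2)-H(D^0|D^2)\le u+2\xi$, and the same bound holds for every $D^r$. We conclude that
\begin{equation}\label{eq:indep}
I\big(D^r;(D^{r'})_{r'\ne r}\big)\le2\xi\quad\text{for all }r,
\end{equation}
and that
\begin{equation}\label{eq:sum}
I(D^0;D^0+D^2)=H(D^0+D^2)-H(D^2|D^0)\le\xi .
\end{equation}
The bound~\eqref{eq:sum} also holds with $D^0$ and $D^2$ exchanged, and for the pair $D^1,D^3$.

\emph{Softness.} Each of the triples $(D^0,D^2,D^0+D^2)$ and $(D^1,D^3,D^1+D^3)$ has $\Psi\le4\xi$, with all pairwise informations at most $2\xi$. By Lemma~\ref{lem:triple}, each of these six vectors $A$ satisfies $\Soft_\Lambda(A|F_s)^{1/2}\le8\sqrt\xi$ for every $\Lambda$. By Lemma~\ref{lem:perturb},
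\begin{equation}\label{eq:144}
\Soft_\Lambda(A|F_s,G)\le144\,\xi\quad\text{if}\quad I(A;G|F_s)\le2\xi .
\end{equation}

We apply this to the stages in~\eqref{eq:stages}. The first is $D^0+D^2$, with no extra conditioning. The second is $D^2$ given $D^0+D^2$, which is covered by~\eqref{eq:sum}. The third is conditioned on $(D^0,D^2)$, so it is $D^1$ plus a known vector, and~\eqref{eq:indep} applies.

The fourth stage is conditioned on $(D^0,D^1,D^2)$, and
\[
V^{s11}_j+V^{s11}_{j+1}=D^3_j+D^0_{j+1}+D^1_{j+1}+D^2_{j+1}.
\]
Every output of Ar{\i}kan's transform except the last vanishes on the all-ones vector, and is hence a linear form in consecutive differences. So all outputs of this stage but one are linear forms in $D^3$ plus known bits. To these we apply \eqref{eq:indep} and~\eqref{eq:144}. The last output contributes at most $1$.

Altogether $\Soft(V^s|F_s)\le577\,\xi$, and $V^s$ has $4m$ bits. By \eqref{eq:split} and~\eqref{eq:quiet},
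\[
\frac1N\,\Soft(V|Y,T)\le145\Big(\sqrt{2/K}+2^{-K}\Big)\le\frac{300}{\sqrt K}.
\]
\end{IEEEproof}

The shift uses $2K$ random bits, so softness $\epsilon N$ is reached with $O(\epsilon^{-2})$ random bits however large $N$ is. The theorem has the following operational form. Let $b_i$ be the bias of $U_i$ given $(U_{<i},Y,T)$. Declare $U_i$ \emph{erased} if $|b_i|\le\frac12$, and otherwise guess its more likely value.

\begin{mycor}\label{cor:erasure}
Take $K=\lfloor n/3\rfloor$. The expected number of erasures is $H(X|Y)+O(Nn^{-1/8})$, and the expected number of wrong guesses is $O(Nn^{-1/8})$. The implied constants are absolute.
\end{mycor}
\begin{IEEEproof}
The bounds after~\eqref{eq:eta} give
\[
\big|\eta(b)-\mathbf 1\{|b|\le\tfrac12\}\big|\le2\,|b-b^3|^{1/2}.
\]
By Theorem~\ref{thm:main} and Jensen's inequality, the expectations of the right side at $b=b_i$ sum to $O(Nn^{-1/8})$. Now $\sum_i\E\,\eta(b_i)=H(X|Y)$, and a guess is wrong with conditional probability at most $\eta(b_i)/2$.
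\end{IEEEproof}

\section{Coding Scheme}\label{sec:scheme}

For a stationary process $(Z_t)$, let $\beta(g)$ be the variational distance between the joint law of $(Z_t)_{t\le0}$ and $(Z_t)_{t>g}$ and the product of their laws. This is the $\beta$-mixing coefficient~\cite{bradley05}.

\begin{mydef}
A \emph{mixing channel} has inputs $x_t$ from a finite alphabet $\mathcal X$ and outputs
\[
f(x_{t-\mu},\dots,x_t,Z_t).
\]
Here $\mu$ is finite, $f$ is measurable, and $(Z_t)$ is a stationary process that is independent of the input and has $\beta(g)=O((\log g)^{-3})$. The noise and the outputs take values in standard Borel spaces. Inputs before time zero equal a fixed letter $x_*$.
\end{mydef}

We begin by grouping letters into symbols. Let $C$ be the capacity, and let $C_\nu$ be the largest mutual information between the first $\nu$ inputs and the first $\nu$ outputs. Fano's inequality gives $C\le\limsup_\nu C_\nu/\nu$. A symbol consists of $\mu$ copies of $x_*$ followed by $\nu$ free letters. Its output is a finite quantization of the $\nu$ outputs at the free positions. We label the symbols by a surjection from $\{0,1\}^\ell$ onto $\mathcal X^\nu$, where $\ell$ is a power of two.

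From now on $X_t\in\{0,1\}^\ell$ and $Y_t$ denote the $t$th symbol and its output. Given $\epsilon_0>0$, we can choose $\nu$, the quantizer and a distribution of $X_0$ so that
\begin{equation}\label{eq:single}
I(X_0;Y_0)\ge(\nu+\mu)(C-\epsilon_0).
\end{equation}
When the $X_t$ are i.i.d.\ with this distribution, $(X_t,Y_t)$ is stationary, and its mixing coefficient is at most that of the noise. We call it the \emph{ideal process}. All probabilities and entropies in the construction refer to it.

Write the input symbols as one bit string $X$, and form the strings $X^s$ by~\eqref{eq:step}. For $|s|=k\ge\log\ell$, the bit $X^s_j$ is a function of the $j$th block of $2^k$ input bits. Let $G^s_j$ consist of the outputs of that block and the bits $X^{s'}_j$ with $|s'|=k$ and $s'<s$. Put
\[
h_s=H(X^s_j|G^s_j),
\]
which does not depend on $j$. A codeword is the string of the first $N$ input bits, and $U$ is its transform. No shift is used.

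The decoder performs successive cancellation. Exact posteriors may be hard to compute for a general noise process, so we use them only on short blocks. Fix a level $k_0\ge\log\ell$. Let $M=2^r$ be the power of two with $n^{5/2}\le M<2n^{5/2}$, and put $k_1=n-r$. Up to level $k_1$, the decoder keeps a quantized message $R^s_j$ about each $X^s_j$. With $[p]=\lfloor n^2p\rfloor$, it starts from
\[
R^s_j=\big[\Pr(X^s_j=1\,|\,G^s_j)\big],\qquad|s|=k_0,
\]
and continues by
\begin{equation}\label{eq:messages}
\begin{aligned}
R^{s0}_j&=\big[\Pr(X^{s0}_j=1\,|\,R^s_{2j},R^s_{2j+1})\big],\\
R^{s1}_j&=\big[\Pr(X^{s1}_j=1\,|\,R^s_{2j},R^s_{2j+1},X^{s0}_j)\big].
\end{aligned}
\end{equation}
These rules use the true joint law of neighboring messages, so they do not presume independence.\footnote{Quantized messages are used in~\cite{tv13}, and node rules fitted to a channel with memory in~\cite{ahpp24}.} By stationarity they do not depend on $j$. Put $g_s=H(X^s_j|R^s_j)$.

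At level $k_1$, the decoder sets $\lambda^s_j=+1$ or $-1$ according to whether $0$ or $1$ is the more likely value of $X^s_j$ given $R^s_j$. The last $r$ levels use the min-sum rules
\begin{equation}\label{eq:minsum}
\begin{aligned}
\lambda^{s0}_j&=\operatorname{sgn}(\lambda^s_{2j}\lambda^s_{2j+1})\min\big(|\lambda^s_{2j}|,|\lambda^s_{2j+1}|\big),\\
\lambda^{s1}_j&=\lambda^s_{2j+1}+(-1)^{X^{s0}_j}\lambda^s_{2j}.
\end{aligned}
\end{equation}
The decision at a leaf is $0$ if $\lambda>0$, and $1$ otherwise. As usual, each input bit appearing in these rules is a function of earlier bits of $U$, and the decoder substitutes its estimates. Conditional probabilities on null events are defined arbitrarily.

It remains to choose the index sets. Fix a small $\delta>0$. For a word $w$ of length $r$, start from $z=\sqrt2\,\delta^{1/8}$ and read $w$ from the left, replacing $z$ by $2z$ at each $0$ and by $z^2$ at each $1$. Call the result $z_w$. The decodable indices and the random indices are
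\begin{align*}
\mathcal D&=\big\{sw:\ |s|=k_1,\ g_s\le2\sqrt\delta,\ z_w\le2^{-M^{0.45}}\big\},\\
\mathcal R&=\big\{i:\ H(U_i|U_{<i})\ge1-2^{-N^{1/3}}\big\}.
\end{align*}
The message occupies the positions in $\mathcal I=\mathcal R\cap\mathcal D$. For $i\notin\mathcal I$, the encoder sets $U_i=1$ exactly when $\omega_i<\Pr(U_i=1|U_{<i})$. The $\omega_i$ are independent, uniform on $[0,1]$, and known to the decoder, which recovers these bits by the same rule. This is the randomized rounding of~\cite{ku10}, used for shaping as in~\cite{srdr12,hy13}.

\section{Achieving Capacity}\label{sec:capacity}

We first show that mixing makes the erasure pattern deterministic. The use of a supermartingale and of the sublinear mutual information between blocks follows~\cite{st19}. The new step is to look two levels ahead, so that we can compare two blocks that do not touch. Let $\bar h_k$ be the average of $h_s$ over $|s|=k$. This is the conditional entropy per bit of a block given its outputs. It decreases to a limit $\bar H\le H(X_0|Y_0)/\ell$.

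\begin{mythm}\label{thm:classical}
Let $(X_t,Y_t)$ be any stationary process with $X_t\in\{0,1\}^\ell$ and $\beta(g)\to0$. For every $\delta\in(0,\frac12)$, as $k\to\infty$, the fraction of words of length $k$ with $h_s\le\delta$ tends to $1-\bar H$. The fraction with $h_s\ge1-\delta$ tends to $\bar H$.
\end{mythm}
\begin{IEEEproof}
In this proof, $o(1)$ denotes a quantity whose absolute value, averaged over $|s|=k$, tends to zero. We have
\[
h_{s0}+h_{s1}=H(X^s_0,X^s_1|G^s_0,G^s_1)\le2h_s .
\]
Along a random word the $h_s$ thus form a bounded supermartingale, which converges in $L^1$. Hence $h_{s00}=h_s+o(1)$.

For $0\le j\le3$, let $b_j$ be the bias of $X^s_j$ given $G^s_j$. Compare the joint posterior of these four bits, given all four $G^s_j$, with the product of their separate posteriors. The expected relative entropy is $4h_s-\sum_{|t|=2}h_{st}$, whose average is $4(\bar h_k-\bar h_{k+2})\to0$. The bit $X^{s00}_0$ is the sum of the four bits. Pinsker's inequality and the uniform continuity of $\eta$ give
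\[
h_{s00}=\E\,\eta(b_0b_1b_2b_3)+o(1).
\]
Compare the series~\eqref{eq:eta} at $b_0b_1b_2b_3$ and at $b_0$ term by term, keeping only the first difference. Since $\gamma_1>\frac12$,
\[
h_{s00}-h_s\ge\tfrac12\,\E\big[b_0^2(1-b_2^2)\big]+o(1).
\]
The biases $b_0$ and $b_2$ have the same law, and they are functions of blocks separated by $2^k/\ell$ symbols. With $q_s=\E\,b_0^2$, the expectation above is therefore at least $q_s(1-q_s)-\beta(2^k/\ell)$. It follows that $q_s(1-q_s)=o(1)$.

Finally, $1-q_s\le h_s\le\sqrt{1-q_s}$, so almost all $h_s$ are close to $0$ or $1$. Their average tends to $\bar H$, which determines the two fractions.
\end{IEEEproof}

Next we check that the decoder keeps almost all the indices that are good at level $k_0$.

\begin{mylem}\label{lem:count}
For every $\epsilon>0$, one can choose $\delta$ and $k_0$ so that $|\mathcal D|\ge(1-\bar H-\epsilon)N$ for all large $N$.
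\end{mylem}
\begin{IEEEproof}
Given $\delta$, use Theorem~\ref{thm:classical} to choose $k_0$ so that a fraction at least $1-\bar H-\delta$ of the words of length $k_0$ have $h_s\le\delta$.

If a posterior $p$ is replaced by $[p]$, the new posterior lies within $n^{-2}$ of $p$. The conditional entropy then rises by at most $\Hb(n^{-2})$. By~\eqref{eq:messages} and the chain rule,
\begin{align*}
g_{s0}+g_{s1}&\le H(X^s_0,X^s_1|R^s_0,R^s_1)+2\Hb(n^{-2})\\
&\le2g_s+2\Hb(n^{-2}).
\end{align*}
So if $|s|=k_0$ and $h_s\le\delta$, the average of $g$ over the descendants of $s$ at level $k_1$ is at most $\delta+(n+1)\Hb(n^{-2})$. This is at most $2\delta$ for large $n$. By Markov's inequality, all but a fraction $\sqrt\delta$ of these descendants have $g\le2\sqrt\delta$.

The condition on $z_w$ is handled as in the memoryless case~\cite{at09}. Take $\delta$ so small that $y=-\log(\sqrt2\,\delta^{1/8})\ge2$. Writing $\wt$ for Hamming weight, we have
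\[
-\log z_w=2^{\wt(w)}\Big(y-\sum_{k:\,w_k=0}2^{-\wt(w_1\cdots w_k)}\Big).
\]
For uniform $w$, the sum has mean at most $\sum_{k\ge1}\frac12(\frac34)^{k-1}=2$. It exceeds $y/2$ with probability at most $4/y$. Also $\wt(w)\ge0.45\,r$ with probability tending to one. Outside these exceptions, $-\log z_w\ge M^{0.45}$. Therefore
\[
|\mathcal D|/N\ge1-\bar H-\delta-\sqrt\delta-4/y-o(1),
\]
and it suffices to take $\delta$ small.
\end{IEEEproof}

\begin{mythm}\label{thm:rate}
For every mixing channel and every $R<C$, the parameters can be chosen so that the scheme has rate at least $R$ for all large $N$.
\end{mythm}
\begin{IEEEproof}
We use the standard polarization of the high-entropy indices~\cite{ku10,hy13}. For $L$ i.i.d.\ copies of a bit $A$ with side information $B$, and any $a<\frac12$, the fraction of outputs of conditional entropy at least $1-2^{-L^a}$ tends to $H(A|B)$.

At level $\log\ell$, each of the $\ell$ strings $X^s$ is such a source, with the earlier strings as side information. The chain rule gives $|\mathcal R|/N\to H(X_0)/\ell$. By Lemma~\ref{lem:count},
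\[
\frac{|\mathcal I|}{N}\ge\frac{|\mathcal R|+|\mathcal D|-N}{N}\ge\frac{I(X_0;Y_0)}{\ell}-\epsilon-o(1).
\]
A codeword occupies $(\nu+\mu)N/\ell$ channel uses. By~\eqref{eq:single}, the rate is at least $C-\epsilon_0-\ell\epsilon-o(1)$. Choose $\epsilon_0$ first and then $\epsilon$.
\end{IEEEproof}

\section{Reliability}\label{sec:reliable}

A union bound over $N$ indices cannot afford a separate mixing error for each index. We avoid this by coupling the $M$ blocks at level $k_1$ once, for all indices together. First we analyze the min-sum levels when the errors are independent on alternate blocks.

\begin{mylem}\label{lem:minsum}
Suppose each of the $M$ values $\lambda^s_j=\pm1$ has the wrong sign with probability at most $\sqrt\delta$. Suppose these errors are independent over even $j$, and also independent over odd $j$. If the true earlier bits are used in~\eqref{eq:minsum}, the decision at leaf $sw$ is wrong with probability at most $z_w$.
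\end{mylem}
\begin{IEEEproof}
Multiply every $\lambda$ by $(-1)$ raised to the true value of its bit. In terms of these signed values, a $1$-step adds its two inputs, and a $0$-step returns at least their minimum. By induction, the signed value at the leaf is at least
\[
\min_{A\in\mathcal A_w}\ \sum_{j\in A}(-1)^{X^s_j}\lambda^s_j .
\]
Here the sets in $\mathcal A_w$ are formed by descending from the leaf, following one input at each $0$-step and both inputs at each $1$-step. The polynomial $\sum_{A\in\mathcal A_w}z^{|A|}$ is obtained from $z$ by the maps $2z$ and $z^2$ in the order given by $w$.

A wrong decision requires that at least half of some $A\in\mathcal A_w$ be in error. Let $E_j$ be the error indicators and $t=\delta^{-1/4}$. Then $\E\,t^{2E_j}\le2$. Splitting $A$ into even and odd elements and applying the Cauchy--Schwarz inequality gives
\[
\Pr\Big[\sum_{j\in A}E_j\ge\frac{|A|}2\Big]\le t^{-|A|/2}\,2^{|A|/2}=\big(\sqrt2\,\delta^{1/8}\big)^{|A|}.
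\]
Summing over $A$ proves the claim.
\end{IEEEproof}

\begin{mythm}\label{thm:reliable}
The block error probability, averaged over the message and the $\omega_i$, satisfies
\[
P_{\rm err}\le M\beta\Big(\frac N{\ell M}\Big)+N2^{-M^{0.45}}+\sqrt{N2^{-N^{1/3}}}.
\]
On a mixing channel this tends to zero.
\end{mythm}
\begin{IEEEproof}
If the decoder fails, its first wrong bit lies in $\mathcal I$. So it suffices to bound the probability that some decision in $\mathcal I$ is wrong when all earlier bits are supplied correctly.

Consider the ideal process, and cut the codeword and its outputs into $M$ blocks of $N/(\ell M)$ symbols. Put $\beta_*=\beta(N/(\ell M))$. Removing one block at a time shows that the joint law of the even-numbered blocks is within $M\beta_*/2$ of the product of its marginals. The same holds for the odd-numbered blocks. We can therefore couple the blocks with copies that have the same marginals, are independent within each parity class, and all agree with the originals except with probability $M\beta_*$.

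For $|s|=k_1$, both $X^s_j$ and $R^s_j$ are functions of block $j$. If $g_s\le2\sqrt\delta$, then $\lambda^s_j$ has the wrong sign with probability at most $g_s/2\le\sqrt\delta$. Lemma~\ref{lem:minsum} applies to the copies, and a union bound over $\mathcal I\subseteq\mathcal D$ gives the first two terms.

The encoder generates each $U_i$ with its ideal conditional law, except that the bits in $\mathcal I$ are uniform. The relative entropy of the ideal law with respect to the encoder's law is
\[
\sum_{i\in\mathcal I}\big(1-H(U_i|U_{<i})\big)\le N2^{-N^{1/3}}.
\]
Passing both through the channel does not increase it, so Pinsker's inequality gives the third term.

With $n^{5/2}\le M<2n^{5/2}$, the first term is $O(n^{-1/2})$ and the second is at most $2^{n-n^{9/8}}$.
\end{IEEEproof}

\section{Efficiency}\label{sec:efficient}

We count arithmetic operations on real numbers and table lookups at unit cost. The channel and the target rate are fixed.

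\begin{myprop}
Encoding and decoding take $O(N\log N)$ operations, using tables with $O(N\log^4N)$ entries.
\end{myprop}
\begin{IEEEproof}
The shaper runs successive cancellation on $\ell$ i.i.d.\ binary sources with finite side information, which takes $O(N\log N)$ operations~\cite{arikan10}. The same bound holds for inverting the transform. The decoder repeats the shaper's calculation and computes $N$ further messages on each level from $k_0$ to $n$.

At level $k_0$, each message depends on a block of fixed size over finite alphabets. Each rule in~\eqref{eq:messages} is a table with $O(n^4)$ entries, and there are fewer than $2N$ such rules. Each step in~\eqref{eq:minsum} takes constant time.
\end{IEEEproof}

In particular, the decoder never tracks the state of the noise. That process enters only through the tables and the set $\mathcal D$.

\section{Derandomization}\label{sec:derand}

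The bound in Theorem~\ref{thm:reliable} is an average over the $\omega_i$, so some fixed choice of them satisfies it. With that choice the encoder and decoder are deterministic.

The shift in Theorem~\ref{thm:main} cannot be fixed in advance for all sources. For any fixed shift, we can choose $X$ so that the $U_i$ are i.i.d.\ Bernoulli$(\frac14)$. A stationary process, however, supplies the needed symmetry itself.

\begin{mythm}\label{thm:stationary}
Let $(X_t,Y_t)_{t\in\mathbb Z}$ be any stationary process with binary $X_t$, and let $Y$ be the whole sequence $(Y_t)$. For $n\ge3$,
\[
\frac1N\,\Soft(X_0,\dots,X_{N-1}|Y)\le\frac{600}{\sqrt{\lfloor n/3\rfloor}}+128\,N^{-1/3}.
\]
\end{mythm}
\begin{IEEEproof}
Take $K=\lfloor n/3\rfloor$. By Theorem~\ref{thm:main}, there is a $t<4^K$ for which the cyclic shift $V$ of $(X_0,\dots,X_{N-1})$ by $t$ has $\Soft(V|Y)\le300N/\sqrt K$.

Let $V'=(X_t,\dots,X_{N+t-1})$, and let $B$ consist of the $2t$ bits $X_0,\dots,X_{t-1}$ and $X_N,\dots,X_{N+t-1}$. The vector $V+V'$ is a function of $B$, so $\Soft(V|Y,B)=\Soft(V'|Y,B)$. Two applications of Lemma~\ref{lem:perturb} give
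\[
\sqrt{\Soft(V'|Y)}\le\sqrt{\Soft(V|Y)}+8\cdot2^K .
\]
By stationarity, $\Soft(V'|Y)$ does not depend on $t$. Squaring and using $2^K\le N^{1/3}$ completes the proof.
\end{IEEEproof}

Neither ergodicity nor a mixing time appears in this bound. It applies to the periodic example of~\cite{st19}, where the bits do polarize, but the uniform positions depend on the phase.

\section{Comparison with Earlier Results}\label{sec:compare}

Table~\ref{table} lists the hypotheses. Theorems~\ref{thm:main} and~\ref{thm:stationary} assume far less than earlier results, and their conclusion is correspondingly different: the uniform positions need not be known in advance.

Theorem~\ref{thm:classical} has the usual conclusion. Its hypothesis is weaker than $\psi$-mixing, and it allows Gaussian autoregressive processes, which are not $\psi$-mixing unless they have finite memory~\cite{bradley05}. The coding theorem needs no finite-state description of the noise. Unlike~\cite{shuval19}, though, our channel model does not let the input drive a state with unbounded memory, and the error bounds of~\cite{st19,shuval19} are stronger on the models they cover.

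\begin{table}[!t]
\renewcommand{\arraystretch}{1.25}
\caption{Hypotheses and conclusions for Ar{\i}kan's transform.}
\label{table}
\centering
\begin{tabular}{l l l}
\hline
&Hypothesis&Conclusion\\
\hline
\cite{at16}&independent&fixed polarized sets\\
\cite{st19}&$\psi$-mixing, $\psi_0<\infty$&fixed polarized sets\\
\cite{shuval19}&finite-state, aperiodic&codes with shaping\\
\hline
Thm.~\ref{thm:main}&none (random shift)&erasure-like outputs\\
Thm.~\ref{thm:stationary}&stationary&erasure-like outputs\\
Thm.~\ref{thm:classical}&$\beta(g)\to0$&fixed polarized sets\\
Thms.~\ref{thm:rate}, \ref{thm:reliable}&$\beta(g)=O((\log g)^{-3})$&codes with shaping\\
\hline
\end{tabular}
\end{table}

Channels with memory can also be handled by interleaving several codes, as in~\cite{pss01}. Our question is what Ar{\i}kan's transform achieves without that step, and here ergodicity is not sufficient. In the next statement a polar code has a fixed information set $\mathcal I$ and fixed frozen bits. Successive cancellation uses exact posteriors for a uniform input and breaks ties by a fair coin.

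\begin{mythm}\label{thm:counter}
For every $\epsilon>0$ there is a binary erasure channel with stationary ergodic erasures, independent of the input, and capacity at least $1-\epsilon$, with the following property. Every sequence of polar codes with $N\to\infty$ and rate at least $R>0$ has
\[
P_{\rm err}\ge\tfrac12\big(1-e^{-R}\big)-o(1)
\]
under successive cancellation. If $\mathcal I$ is closed under changing a digit from $0$ to $1$, the bound holds for every decoder.
\end{mythm}
\begin{IEEEproof}
For a word $s$, put
\[
E_s=\Big\{\sum_{k:\,s_k=1}a_k2^{k-1}:\ a_k\in\{-1,0,1\}\Big\}.
\]
For every $n\ge n_0$, every $s\in\{0,1\}^n$ of weight at most $0.6n$ and every $t\in\mathbb Z$, declare the pair $(t,s)$ \emph{active} independently with probability $4^{-n}$. Erase $t+E_s$ for each active pair.

The erasure process is a shift-equivariant function of an i.i.d.\ process, so it is ergodic. A given position is erased with probability at most $\sum_{n\ge n_0}(3^{0.6}/2)^n$. Since $3^{0.6}<2$, this is at most $\epsilon$ for large $n_0$. Random linear codes then achieve every rate below $1-\epsilon$.

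The information set contains at least $(R-o(1))N$ words of weight at most $0.6n$. With probability at least $1-e^{-R}-o(1)$, some pair $(t,s)$ with $0\le t<N$ and $s\in\mathcal I$ is therefore active. Let $A$ be the set of integers in $[0,N)$ that agree with $t$ in the binary digit of value $2^{k-1}$ whenever $s_k=0$. Then $A\subseteq t+E_s$, so all of $A$ is erased.

Let $c$ be the indicator of $A$, and let $c'$ be the indicator of the corresponding set with the lowest digit deleted. If $s_1=1$, then $c^0=0$ and $c^1=c'$. If $s_1=0$, then $c^0=c'$ and $c^1\in\{0,c'\}$. By induction, the transform of $c$ equals $1$ at $s$ and is supported on words that dominate $s$ digit by digit.

Adding $c$ to the input thus changes $U_s$ while preserving the earlier bits and the channel output. Successive cancellation either errs before $s$ or meets a tie there, and so fails with probability at least $\frac12$. If $\mathcal I$ is closed upward, then $c$ is a nonzero difference of codewords supported on erased positions. Every decoder then fails with probability at least $\frac12$.
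\end{IEEEproof}

\section{Discussion}\label{sec:discussion}

We have separated two properties that coincide for memoryless channels. The conversion of noise into erasures holds for every source, after a cyclic shift. Reliable transmission with a fixed information set holds under a polylogarithmic loss of memory, and can fail for ergodic noise.

\subsection{Possible Modifications}

The rate of convergence in Theorem~\ref{thm:main} is only $O(1/\sqrt{\log N})$, and the constant is far too large for practical blocklengths. For i.i.d.\ sources the rate is polynomial in $N$~\cite{gx15}. We do not know whether a polynomial rate holds uniformly over all sources, and we claim no polynomial gap to capacity for mixing channels.

Theorem~\ref{thm:main} concerns exact posteriors and gives no way to compute them for an arbitrary source. The decoder of Section~\ref{sec:scheme} avoids this difficulty by using tables, but we have not bounded the cost of constructing them. Estimating the tables from samples of the channel is a natural next step.

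The exponent $3$ in the mixing condition was chosen for convenience, and we do not know the weakest sufficient decay. Faster mixing permits a larger $M$ in Theorem~\ref{thm:reliable}. For exponential mixing, a power of two $M$ of order $\sqrt N$ gives $P_{\rm err}\le2^{-N^{1/5}}$ for large $N$.

\subsection{Applications}

The coding theorem applies to finite constellations on channels with finitely many fading taps and colored additive noise, provided the taps and the noise jointly satisfy the mixing condition. It also applies to phase noise and to bursts with heavy-tailed lengths under the same condition. No finite-state approximation of the noise is needed.

Theorem~\ref{thm:main} applies to any block channel with any input distribution. This includes deletion channels, multiple-antenna channels, two-dimensional interference, and inputs of constant composition. By Corollary~\ref{cor:erasure}, a receiver may report each transformed bit as $0$, $1$ or erased, and lose only $o(N)$ bits of information in the whole block. With trivial side information, the same result exposes $H(X)+o(N)$ positions, identifiable from the preceding bits, whose bits are on average almost uniform. This is the property on which the shaper of~\cite{srdr12} is built, and it holds for every input distribution.

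\end{document}
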